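\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

\title{A short proof of the anisotropic Michael-Simon inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the anisotropic Michael-Simon inequality of Firester and Tsiamis, in every dimension and codimension. For integrands close to the area, the inequality follows, with explicit constants, from testing the first variation with one vector field. This field is built by capping the Hessians of Brenier potentials. The general form of their theorem, which covers all convex even hypersurface anisotropies, follows from one pointwise differential inequality along the heat flow. Neither argument uses the vanishing mass theorem.
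\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the anisotropic Michael-Simon inequality of Firester and Tsiamis~\cite{FT}.
The classical inequality~\cite{All72,MS} controls the mass of a varifold by its first variation, and its original proofs rest on the monotonicity formula.
That formula is essentially particular to the area~\cite{All74}, so anisotropic energies call for a different argument.
De Philippis and Pigati~\cite{DP}, developing unpublished ideas of Almgren, found one for surfaces in $\bR^3$ and integrands near the area. It was extended to surfaces of any codimension in~\cite{FTsurfaces}.
Firester and Tsiamis then reached all dimensions by means of the estimates with which Gennaioli and Rindler~\cite{GR} settled Bouchitt\'e's vanishing mass conjecture.
Their main theorem is the following, stated with the constants that our proof produces.

\begin{theorem}[{\cite[Theorem 1.1]{FT}}]\label{thm:main}
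Let $2\le m<N$, and set $\ve_{N,m}:=\frac{1}{2m}\binom{N}{m}^{-1}$ and $C_N:=2^N\sqrt N$.
Suppose that $\Psi\in C^1(\bG(N,m),(0,\infty))$ satisfies $\sup_{T}\|B_\Psi(T)-T\|<\ve_{N,m}$.
If $V=v(M,\theta)$ is a rectifiable $m$-varifold in $\bR^N$ whose mass and anisotropic first variation are finite, then
\begin{equation}\label{eqn:MS}
\|V\|(\bR^N)\le C_N\,\cH^m(M)^{\frac1m}\,|\delta_\Psi V|(\bR^N).
\end{equation}
If also $\Theta^m(\|V\|,x)\ge\theta_0>0$ for $\|V\|$-a.e.~$x$, then
$\|V\|(\bR^N)^{\frac{m-1}{m}}\le C_N\,\theta_0^{-\frac1m}|\delta_\Psi V|(\bR^N)$.
\end{theorem}

In~\cite{FT}, this result is derived from a general criterion, which asks that an average of concave barriers be positive on the stress tensor $B_\Psi$.
We prove that criterion in full as Theorem~\ref{thm:general}, and so recover its two applications far from the area functional.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{FT}}]\label{thm:applications}
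Let $\Psi_0$ be either a positive, convex, even $C^1$ anisotropy on $\bG(m+1,m)$, or the $\ell^p$ anisotropy on $\bG(N,2)$ with $1<p<\infty$.
Then~\eqref{eqn:MS} holds for all $\Psi$ in a $C^1$ neighborhood of $\Psi_0$, with a constant $C(\Psi_0)$ in place of $C_N$.
\end{theorem}

The consequences for density, compactness, and regularity are discussed in~\cite{DP,FT}, and we do not repeat them.

The shortest earlier proof that we know is due to De Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR}.
It runs the heat flow in $\bR^N$ and combines three estimates: a relative entropy estimate for a submeasure of $\|V\|$, a Fisher information bound obtained from a spectral cutoff of the stress, and an entropy bound in terms of Minkowski content.
Their theorem requires only that all matrices in the convex hull of the stress tensors have rank at least $m$.
It therefore goes beyond~\cite{FT}, and we do not reprove it in that generality.

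\subsection{Strategy of the proof}

For Theorem~\ref{thm:main}, we look for a vector field $g$ of size $\cH^m(M)^{1/m}$ whose tangential divergence on $M$ is at least $1$.
Passing from the area to $\Psi$ creates the error $\la B_\Psi(T)-T,Dg\rg$, which is harmless provided that $Dg$ is bounded by a dimensional constant.
After projecting onto coordinate $m$-planes, the natural candidate is the Brenier map $\nabla w$ from the projection of $M$ onto a ball of slightly larger volume.
It has the right size and divergence, but its derivative is not bounded.

We repair this by replacing $w$ with the infimum $u$ of all paraboloids with Hessian $\Id$ that lie above $w$.
Then $0\le D^2u\le\Id$, and $D^2u$ has the eigenvalue $1$ almost everywhere on $\{u>w\}$.
Moreover, $u>w$ almost everywhere on the transported set, because $\nabla w$ expands volume there and the $1$-Lipschitz map $\nabla u$ cannot.
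This is Lemma~\ref{lem:test}.
Together with the computation that opens Section~\ref{sec:proof}, it is the entire proof of Theorem~\ref{thm:main}.

The use of projections comes from~\cite{DP,FTsurfaces,FT}, and bounding the smallest eigenvalue by the determinant comes from~\cite{FT}.
Brenier maps were used as test fields for symmetric positive tensors by Serre~\cite{Serre}, and optimal transport was applied to the isotropic Michael-Simon inequality by Brendle and Eichmair~\cite{BE}.
The envelope is a form of the Lasry-Lions regularization~\cite{LL}, and the volume comparison on its contact set is familiar from the Alexandrov-Bakelman-Pucci method.
The map $x\mapsto x-\nabla u(x)$ is a proximal map, and such maps also appear in G\'asp\'ar's recent solution of Laczkovich's problem~\cite{Gaspar}.
Lemma~\ref{lem:test} is close in spirit to that work and to the covering of planar sets by strips in~\cite{ACP}.
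We claim no priority for the lemma itself; our point is that it yields Theorem~\ref{thm:main} at once.

For general barriers we give a second, independent argument, in Proposition~\ref{prop:barrier}.
Its starting point is taken from~\cite[\S 3]{GR}, see also~\cite[\S 3]{DGPR}: one divides the heat flow of the stress by the heat flow $f$ of a dominating measure, and uses the divergence constraint together with the energy dissipated by the quotient.
What we add is an explicit, slowly varying function of $\log f$ as a weight, in the manner of Burkholder's special functions~\cite{Burkholder}.
It reduces the estimate to one application of the chain rule and Young's inequality.
This replaces the auxiliary evolving density of~\cite{GR}, the approximation and contradiction arguments of~\cite{FT}, and the three estimates of~\cite{DGPR} listed above.

\section{Preliminaries}

We regard $T\in\bG(N,m)$ as an orthogonal projection of $\bR^N$.
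For matrices, $\la A,B\rg=\tr(A^tB)$, $|A|$ is the associated norm, and $\|A\|$ is the operator norm.
An \textbf{anisotropy} is a function $\Psi\in C^1(\bG(N,m),(0,\infty))$, and its \textbf{stress tensor} is
\begin{equation}\label{eqn:stress}
B_\Psi(T)=\Psi(T)\,T+T^\perp\bigl(D\Psi(T)+D\Psi(T)^t\bigr)T .
\end{equation}
Equivalently, $\la B_\Psi(T),H\rg$ is the derivative at $t=0$ of the $\Psi$-energy of the image of a unit cube of $T$ under $\Id+tH$; see~\cite[Lemma A.2]{DDG}.

Throughout, $V=v(M,\theta)$ is a rectifiable $m$-varifold in $\bR^N$ with finite mass and finite first variation.
Thus $\|V\|=\theta\,\cH^m|_M$ is a finite measure, and there is a finite $\bR^N$-valued measure $\delta_\Psi V$ such that
\begin{equation}\label{eqn:first-variation}
\int\la B_\Psi(T_xM),Dg(x)\rg\,d\|V\|(x)=\int g\cdot d(\delta_\Psi V)
\end{equation}
for all $g\in C^1_c(\bR^N;\bR^N)$.
This identity persists for every $C^1$ field $g\in L^1(|\delta_\Psi V|)$ with bounded derivative.
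Indeed, if $\zeta\in C_c^\infty$ equals $1$ near the origin, then the fields $\zeta(x/k)g(x)$, $k\geq 1$, have uniformly bounded derivatives, and dominated convergence applies as $k\to\infty$.

In particular, if $\delta_\Psi V=0$, then taking $g(x)=x$ and using $\tr B_\Psi=m\Psi>0$ gives $V=0$.
So there is nothing to prove in~\eqref{eqn:MS} unless $V\ne0$ and $\cH^m(M)<\infty$, and we assume both from now on.
For a linear isometry $E:\bR^m\to\bR^N$, the projection $E^t$ is $1$-Lipschitz, so the outer Lebesgue measure of $E^t(M)$ satisfies
\begin{equation}\label{eqn:projection}
\cL^m(E^t(M))\le\cH^m(M).
\end{equation}

We use two classical theorems on convex functions, both only in Lemma~\ref{lem:test}.
\begin{enumerate}[$(i)$]
\item (Brenier~\cite{Brenier}; see~\cite[Theorem 2.12]{Villani}.) If $\mu_0,\mu_1$ are compactly supported probability measures on $\bR^m$ and $\mu_0\ll\cL^m$, then there is a convex function $w:\bR^m\to\bR\cup\{+\infty\}$, differentiable $\mu_0$-a.e., with $(\nabla w)_\#\mu_0=\mu_1$.
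\item (Moreau~\cite{Moreau}.) If $c:\bR^m\to\bR$ is convex, then $x\mapsto\min_z\bigl[c(z)+\frac12|x-z|^2\bigr]$ is a convex $C^1$ function with $1$-Lipschitz gradient.
\end{enumerate}

\subsection{Concave barriers}

This subsection is not needed for Theorem~\ref{thm:main}.
Following~\cite{GR,FT}, we call $\phi:\bR^{N\times m}\to\bR$ a \textbf{concave barrier} if it is concave, positively one-homogeneous, and non-positive on matrices with non-trivial kernel.
Such a function is Lipschitz, and we normalize it to be $1$-Lipschitz for the norm $|\cdot|$.

\begin{lemma}\label{lem:smooth}
Given a $1$-Lipschitz concave barrier $\phi$ and $\gamma>0$, there is a smooth, convex, $1$-Lipschitz function $q$ with $\gamma-\phi\le q\le2\gamma-\phi$. It satisfies
\begin{equation}\label{eqn:coercive}
q(Z)|\xi|^2\ge\gamma|\xi|^2-|Z\xi|\,|\xi|\qquad\text{for all }\;Z\in\bR^{N\times m},\ \xi\in\bR^m.
\end{equation}
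\end{lemma}
\begin{proof}
Convolve $\gamma-\phi$ with an even mollifier supported in the ball of radius $\gamma$.
The lower bound on $q$ is Jensen's inequality, and the upper bound is the Lipschitz property.
If $|\xi|=1$, then $Z-(Z\xi)\otimes\xi$ annihilates $\xi$ and lies at distance $|Z\xi|$ from $Z$.
Hence $\phi(Z)\le|Z\xi|$, which gives~\eqref{eqn:coercive}.
\end{proof}

\section{Quantitative non-concentration}

\subsection{A convex test function}

We write $B_L$ for the ball of radius $L$ about $0\in\bR^m$, and $\omega_m=\cL^m(B_1)$.

\begin{lemma}\label{lem:test}
Let $K\subset\bR^m$ be compact, and let $L>0$ satisfy $\cL^m(K)<\omega_mL^m$.
Then there is a function $u\in C^\infty(\bR^m)$ such that
\[
|\nabla u|\le L\quad\text{and}\quad 0\le D^2u\le\Id\quad\text{on }\bR^m,\qquad\qquad \Delta u\ge1\quad\text{on }K.
\]
\end{lemma}
\begin{proof}
Fix a bounded open set $O\supset K$ with $0<\cL^m(O)<\cL^m(B_L)$.
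It suffices to find a convex $L$-Lipschitz function $u$ with $1$-Lipschitz gradient and $\Delta u\ge1$ a.e.~in $O$.
Mollifying it at a scale smaller than $\operatorname{dist}(K,\bR^m\setminus O)$ then proves the lemma.

\smallskip\noindent\textbf{Step 1: the envelope.}
By Brenier's theorem, there is a convex function $w$ whose gradient pushes the uniform probability measure on $O$ to the one on $B_L$.
We may assume that $w$ is finite and $L$-Lipschitz on $\bR^m$.
Indeed, replace $w$ by the supremum of its tangent affine functions at the points of $O$ where $\nabla w$ exists and lies in $B_L$; this does not change the gradient at those points.
Define
\[
c(z):=\max_{y}\bigl[w(y)-\tfrac12|y-z|^2\bigr],\qquad Q_z(x):=c(z)+\tfrac12|x-z|^2,\qquad u:=\min_zQ_z .
\]
Each paraboloid $Q_z$ lies above $w$ and touches it somewhere. In particular, $u\ge w$.
The function $c(z)=\max_h[w(z+h)-\frac12|h|^2]$ is convex and $L$-Lipschitz, being a supremum of such functions.
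Hence $u(x)=\min_h[c(x+h)+\frac12|h|^2]$ is $L$-Lipschitz, and by Moreau's theorem it is convex with $1$-Lipschitz gradient.

\smallskip\noindent\textbf{Step 2: $u>w$ a.e.~in $O$.}
Consider the $\sigma$-compact set $\Sigma:=O\cap\{u=w\}$.
At a point of $\Sigma$, the convex function $w$ is touched from above by the $C^1$ function $u$, so $\nabla w$ exists and equals $\nabla u$.
The push-forward property and the Lipschitz bound on $\nabla u$ give
\[
\frac{\cL^m(\Sigma)}{\cL^m(O)}\le\frac{\cL^m(\nabla u(\Sigma))}{\cL^m(B_L)}\le\frac{\cL^m(\Sigma)}{\cL^m(B_L)} .
\]
Since $\cL^m(O)<\cL^m(B_L)$, this forces $\cL^m(\Sigma)=0$.

\smallskip\noindent\textbf{Step 3: $\Delta u\ge1$ a.e.~in $\{u>w\}$.}
Let $x$ be a point where $u(x)>w(x)$ and $\nabla u$ is differentiable.
Choose $z$ with $Q_z(x)=u(x)$, and then $y$ with $Q_z(y)=w(y)$.
Then $y\ne x$.
Since $Q_z\ge u\ge w$, the non-negative function $Q_z-u$ vanishes at both $x$ and $y$.
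It is convex because $\nabla u$ is $1$-Lipschitz, so it vanishes, together with its gradient, on the segment $[x,y]$.
Differentiating the gradient along this segment gives $D^2u(x)(y-x)=y-x$.
As $D^2u(x)\ge0$, we conclude that $\Delta u(x)\ge1$.
\end{proof}

\subsection{A monotonicity formula for barriers}

The next estimate is used only for Theorems~\ref{thm:general} and~\ref{thm:applications}.

\begin{proposition}\label{prop:barrier}
Let $\phi$ be a $1$-Lipschitz concave barrier and $E:\bR^m\to\bR^N$ a linear isometry.
Suppose that $a(x):=B_\Psi(T_xM)E$ satisfies $|a|\le1$ $\|V\|$-a.e.
Then, for every $\gamma\in(0,1)$,
\[
\int\phi(a)\,d\|V\|\le6\gamma\,\|V\|(\bR^N)+C(m,\gamma)\,\cH^m(M)^{\frac1m}\,|\delta_\Psi V|(\bR^N).
\]
\end{proposition}
\begin{proof}
We write $b:=|\delta_\Psi V|(\bR^N)$ and fix the constants
\[
\eta:=\frac{\gamma^2}{4m},\qquad\Lambda:=\gamma^{-\frac1\eta},\qquad r:=\Bigl(\frac{2\Lambda^2\cH^m(M)}{\gamma}\Bigr)^{\frac1m},\qquad S:=\|V\|(\bR^N)+rb,\qquad R:=\frac{\Lambda S}{r^m}.
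\]
Let $p_t$ be the heat kernel of $\bR^m$.
For a finite measure $\sigma$ on $\bR^N$, the function $\cP_t\sigma(y):=\int p_t(y-E^tx)\,d\sigma(x)$ solves the heat equation on $\bR^m\times(0,\infty)$.
Set
\[
f:=\cP_t\bigl(\|V\|+r|\delta_\Psi V|\bigr),\qquad A:=\cP_t(a\|V\|),\qquad\alpha:=\frac Af,\qquad\beta:=\frac{\Div A}{f},\qquad\xi:=\nabla\log f,
\]
where the divergence is taken row by row.
Then $f>0$, $\int f\,dy=S$, and $|\alpha|\le1$.
Taking $g(x)=p_t(y-E^tx)e_i$ in~\eqref{eqn:first-variation} shows that $\Div A=-\cP_t(\delta_\Psi V)$, so $|\beta|\le1/r$.
The product rule gives $\alpha\xi=\beta-\Div\alpha$.
Therefore,
\begin{equation}\label{eqn:constraint}
\int f|\beta|^2\,dy\le\frac br,\qquad\qquad|\alpha\xi|\le|\beta|+\sqrt m\,|\nabla\alpha| .
\end{equation}
With $q$ as in Lemma~\ref{lem:smooth}, we define
\[
\chi(s):=\frac{e^{\eta s}}{e^{\eta s}+R^\eta},\qquad G:=f\bigl[\chi(\log f)\,q(\alpha)+\gamma|\alpha|^2\bigr],\qquad\cE(t):=\int_{\bR^m}G(y,t)\,dy.
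\]
Below, $\chi$ and its derivatives are evaluated at $\log f$.

\smallskip\noindent\textbf{Step 1: $\cE$ is almost decreasing.}
For any smooth $h$, we have $(\Delta-\partial_t)(fh)=f\,\cD h$, where $\cD:=\Delta+2\xi\cdot\nabla-\partial_t$.
Moreover, $\cD\alpha=0$ and $\cD\log f=|\xi|^2$.
The chain rule then gives
\[
\frac{(\Delta-\partial_t)G}{f}=(\chi'+\chi'')\,q(\alpha)|\xi|^2+2\chi'\,\xi\cdot\nabla\bigl(q(\alpha)\bigr)+\chi\sum_{k=1}^mD^2q(\alpha)[\partial_k\alpha,\partial_k\alpha]+2\gamma|\nabla\alpha|^2 .
\]
The third term is non-negative because $q$ is convex.
From $\chi'=\eta\chi(1-\chi)$ we get $0\le\chi'\le\frac\eta4$ and $|\chi''|\le\frac12\chi'$.
By~\eqref{eqn:coercive}, \eqref{eqn:constraint}, and $|Dq|\le1$, the sum of the first two terms is at least
\[
\chi'\Bigl[\frac\gamma2|\xi|^2-4\sqrt m\,|\xi|\bigl(|\beta|+|\nabla\alpha|\bigr)\Bigr]\ge-\frac\eta4\cdot\frac{8m}{\gamma}\bigl(|\beta|+|\nabla\alpha|\bigr)^2\ge-\gamma\bigl(|\beta|^2+|\nabla\alpha|^2\bigr).
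\]
Hence $\partial_tG\le\Delta G+f|\beta|^2$.
We multiply by a cutoff $\zeta(y/k)\geq 0$, integrate over $\bR^m\times(t,r^2)$, and move the Laplacian onto the cutoff.
Since $|G|\le4f$, the resulting term is $O(k^{-2})$.
Letting $k\to\infty$ and using~\eqref{eqn:constraint}, we obtain
\begin{equation}\label{eqn:monotonicity}
\cE(r^2)\le\cE(t)+rb\qquad\text{for }\;0<t<r^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: the endpoints.}
At time $r^2$, we have $f\le Sr^{-m}=R/\Lambda$, so $\chi\le(f/R)^\eta\le\gamma$.
Since $q(\alpha)\ge-1$, it follows that $\cE(r^2)\ge-\gamma S$.

For small times, we use $q\le2\gamma-\phi$, $|\phi(\alpha)|\le1$, and $f\phi(\alpha)=\phi(A)$ to write
\[
G\le3\gamma f-\phi(A)+(1-\chi)f .
\]
Jensen's inequality and homogeneity give $\phi(A)\ge\cP_t(\phi(a)\|V\|)$, so $\int\phi(A)\,dy\ge\int\phi(a)\,d\|V\|$.
By~\eqref{eqn:projection}, there is an open set $O\supset E^t(M)$ with $\cL^m(O)\le2\cH^m(M)$, that is, $\Lambda R\,\cL^m(O)\le\gamma S$.
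We have $1-\chi\le\gamma$ wherever $f\ge\Lambda R$, so $(1-\chi)f\le\gamma f+\Lambda R$ everywhere.
Using this bound in $O$, and $(1-\chi)f\le f$ outside $O$, we find
\[
\int(1-\chi)f\,dy\le2\gamma S+rb+\int_{\bR^m\setminus O}\cP_t\|V\|\,dy .
\]
Because $O$ is open, the last integral tends to $0$ as $t\downarrow0$, by dominated convergence.
Thus
\[
\limsup_{t\downarrow0}\cE(t)\le5\gamma S+rb-\int\phi(a)\,d\|V\|.
\]
Inserting both endpoint bounds in~\eqref{eqn:monotonicity} gives $\int\phi(a)\,d\|V\|\le6\gamma S+2rb\le6\gamma\|V\|(\bR^N)+8rb$.
This is the claim, with $C(m,\gamma)=8(2\Lambda^2/\gamma)^{1/m}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a compact set $K\subset M$ and $L>0$ with $\omega_mL^m>\cH^m(M)$.
Let $I$ range over the $n:=\binom Nm$ subsets of $\{1,\dots,N\}$ with $m$ elements, and let $E_I:\bR^m\to\bR^N$ be the corresponding coordinate inclusions.
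By~\eqref{eqn:projection}, Lemma~\ref{lem:test} applies to each set $E_I^t(K)$ and provides a function $u_I$.
Define
\[
g(x):=\sum_IE_I\nabla u_I(E_I^tx),\qquad\text{so that}\qquad Dg(x)=\sum_IE_I\,D^2u_I(E_I^tx)\,E_I^t .
\]
Then $|g|\le nL$, and $Dg$ is symmetric and positive semidefinite with $\tr Dg\le mn$.

Let $T\in\bG(N,m)$.
The symmetric matrix $T_I:=E_I^tTE_I$ has its eigenvalues in $[0,1]$, so $T_I\ge(\det T_I)\Id$.
The sum of the principal minors $\det T_I$ is the $m$-th elementary symmetric function of the eigenvalues of $T$, which equals $1$.
Hence, for every $x\in\bR^N$,
\[
\la T,Dg(x)\rg=\sum_I\la T_I,D^2u_I(E_I^tx)\rg\ge\sum_I(\det T_I)\,\Delta u_I(E_I^tx)\ge\mathbf 1_K(x).
\]
Since $Dg\ge0$, we also have $|\la B_\Psi(T)-T,Dg\rg|\le\|B_\Psi(T)-T\|\tr Dg\le\frac12$.
Testing~\eqref{eqn:first-variation} with $g$ therefore yields
\[
\|V\|(K)-\tfrac12\|V\|(\bR^N)\le nL\,|\delta_\Psi V|(\bR^N).
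\]
Taking the supremum over $K$ and the infimum over $L$, we arrive at
\[
\|V\|(\bR^N)\le2n\,\omega_m^{-\frac1m}\,\cH^m(M)^{\frac1m}\,|\delta_\Psi V|(\bR^N).
\]
The unit ball contains a cube of side $2/\sqrt m$, so $2n\,\omega_m^{-1/m}\le n\sqrt m\le C_N$. This proves~\eqref{eqn:MS}.
Under the density bound, we may replace $M$ by $M\cap\{\theta\ge\theta_0\}$ without changing $V$.
Then $\cH^m(M)\le\theta_0^{-1}\|V\|(\bR^N)$, and the second inequality follows from the first.
\end{proof}

We turn to the general criterion.

\begin{theorem}\label{thm:general}
Let $(\phi_j,E_j)$ be a family of $1$-Lipschitz concave barriers and linear isometries $\bR^m\to\bR^N$, depending measurably on a point $j$ of a probability space $(J,\rho)$.
Let $\Gamma\subset\bG(N,m)$ be a Borel set and $\Psi$ an anisotropy such that
\begin{equation}\label{eqn:criterion}
\int_J\phi_j(B_\Psi(T)E_j)\,d\rho(j)\ge\kappa>0\qquad\text{and}\qquad\|B_\Psi(T)\|\le B_*\qquad\text{for all }\;T\in\Gamma .
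\end{equation}
If $T_xM\in\Gamma$ for $\|V\|$-a.e.~$x$, then $\|V\|(\bR^N)\le C(m,\kappa,B_*)\,\cH^m(M)^{\frac1m}|\delta_\Psi V|(\bR^N)$.
\end{theorem}
\begin{proof}
After dividing $\Psi$ and $\kappa$ by $\sqrt m\,B_*$, we may assume that $|B_\Psi(T)E_j|\le1$ on $\Gamma$, and hence that $\kappa\le1$.
Apply Proposition~\ref{prop:barrier} to each pair $(\phi_j,E_j)$ with $\gamma=\kappa/12$, and integrate in $j$.
By Fubini's theorem,
\[
\kappa\|V\|(\bR^N)\le\tfrac\kappa2\|V\|(\bR^N)+C(m,\gamma)\,\cH^m(M)^{\frac1m}|\delta_\Psi V|(\bR^N).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~4.1 of~\cite{FT} concerns a single barrier $\phi$ on $m\times m$ matrices and a Borel choice of isometries $E_P:\bR^m\to P$.
It is the case $J=\bG(N,m)$ and $\phi_P(Z)=\phi(E_P^tZ)/\operatorname{Lip}\phi$ of Theorem~\ref{thm:general}.
Finite sets $J$ give the variants with several rectangular barriers in~\cite[Remark 1]{FT}.

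Taking $\phi(A)=\min_{|z|=1}\la Az,z\rg$ and the Haar measure gives a second proof of Theorem~\ref{thm:main}, with a much larger constant $C_N$.
That proof allows any threshold $\ve_{N,m}<\int\phi(E_P^tTE_P)\,dP$, which includes the value chosen in the proof in~\cite{FT}.
\end{remark}

For completeness, we verify~\eqref{eqn:criterion} in the two applications.
The barriers and the computations are those of~\cite[\S 4]{FT}, where De Philippis and Pigati are credited for the argument in the convex case.

\begin{proof}[Proof of Theorem~\ref{thm:applications}]
It suffices to find finitely many pairs $(\phi_j,E_j)$ with $\sum_j\phi_j(B_{\Psi_0}(T)E_j)>0$ for every $T$.
Indeed, by compactness and~\eqref{eqn:stress}, this sum then has a positive lower bound that persists on a $C^1$ neighborhood of $\Psi_0$.
Theorem~\ref{thm:general} applies once the barriers are divided by a common Lipschitz constant.

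In the hypersurface case, $F(\nu):=|\nu|\Psi_0(\nu^\perp)$ is a norm, and $B_{\Psi_0}(\nu^\perp)=F(\nu)\Id-\nu\otimes\nabla F(\nu)$ for $|\nu|=1$.
For each isometry $E$, the function
\[
\phi_E(Z):=\min\{\la\nabla F(Ez),Zz\rg:F(Ez)=1\}
\]
is a concave barrier.
Since $F$ is a norm, $|\la\nabla F(v),v'\rg|\le F(v')$ for all $v\ne0$ and all $v'$.
Thus, whenever $F(y)=1$,
\[
\la\nabla F(y),B_{\Psi_0}(\nu^\perp)y\rg=F(\nu)-\la\nabla F(\nu),y\rg\la\nabla F(y),\nu\rg\ge0 .
\]
So $\phi_E(B_{\Psi_0}(\nu^\perp)E)$ is always non-negative, and it equals $F(\nu)>0$ when $E$ has range $\nabla F(\nu)^\perp$.
By continuity in $\nu$ and compactness of the sphere, finitely many $E$ give a positive sum.

In the $\ell^p$ case, let $\tau_{ik}=-\tau_{ki}$ be the coordinates of a unit bivector spanning $T$, so that $\Psi_0(T)^p=\sum_{i<k}|\tau_{ik}|^p$.
Write $s^*:=|s|^{p-1}\operatorname{sgn}s$, and apply this map to vectors coordinatewise.
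Differentiating the energy gives $B_{\Psi_0}(T)_{ik}=\Psi_0(T)^{1-p}\sum_l\tau_{il}^*\tau_{kl}$.
For $i<k$, let $E_{ik}$ be the inclusion of the corresponding coordinate plane, and consider the concave barrier
\[
\phi_{ik}(Z):=\min\{\la(E_{ik}z)^*,Zz\rg:\|z\|_p=1\}.
\]
For $y=E_{ik}z$ with $\|z\|_p=1$, we have
\[
\la y^*,B_{\Psi_0}(T)y\rg=\Psi_0(T)^{1-p}\sum_l\bigl((y_i\tau_{il})^*+(y_k\tau_{kl})^*\bigr)\bigl(y_i\tau_{il}+y_k\tau_{kl}\bigr).
\]
Every summand is non-negative because $s\mapsto s^*$ is odd and increasing, and those with $l\in\{i,k\}$ add up to $|\tau_{ik}|^p$.
Consequently, $\sum_{i<k}\phi_{ik}(B_{\Psi_0}(T)E_{ik})\ge\Psi_0(T)>0$.
\end{proof}

\end{document}
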